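\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\hQ}{\widehat{Q}}

\numberwithin{equation}{section}

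\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Stable sheaves on bielliptic surfaces]
{Stable sheaves on bielliptic surfaces and Calabi--Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find explicit equations for the moduli spaces of stable sheaves on
bielliptic surfaces. For every primitive Mukai vector of square $2n\geq 6$,
each component is, up to birational equivalence and an \'etale cover,
the product of an abelian surface and a complete intersection of
dimension $2n-1$ with trivial canonical bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a bielliptic surface over $\C$, of any of the seven types,
and let $m\in\{2,3,4,6\}$ be the order of $K_X$.
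The Mukai vector of $\cE\in{\bf D}(X)$ is
$v(\cE)=(\rk\cE,c_1(\cE),\chi(\cE))\in\Z\oplus\Num(X)\oplus\Z$, and the
Mukai pairing is $\langle v(\cE),v(\cE')\rangle=-\chi(\cE,\cE')$.
For a primitive $v$ and a general stability condition $\sigma$ in the
distinguished component $\Stab^\dagger(X)$, we write $M_\sigma(v)$ for the
moduli space of $\sigma$-stable objects of class $v$.
The moduli spaces $M_H(v)$ of stable torsion free sheaves for a general
polarization $H$ are among these.

Yoshioka \cite{Y1} decided when such spaces are non-empty on an arbitrary
Enriques surface, using Fourier-Mukai transforms to lower the rank.
For bielliptic surfaces, Nuer \cite[Thm. 1.2, Thm. 1.3]{Nu} proved that if
$\langle v^2\rangle\geq0$, then $M_\sigma(v)$ is non-empty and projective,
and its birational class is independent of the general $\sigma$.
Lowering the rank identifies this class when one can reach rank one.
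Thus Piskunov \cite{Pi} obtained $\Pic^0(X)\times\Hilb^n_X$ under hypotheses
which include that $v$ remains primitive on the canonical cover.
In general rank one cannot be reached, and both papers ask for the structure
of the fibers of the Albanese map.
We describe them by equations, in the same way for all $v$.

A \emph{complete intersection of type $(m,n)$} will mean one of the following
kind. Its dimension is $2n-1$, and for $n=1$ these are the four classical
models of an elliptic curve.
$$
\begin{array}{c|c|c}
m&\text{ambient space}&\text{equations}\\ \hline
2&\PP^{4n-1}&2n\text{ quadrics}\\
3&\PP^{3n-1}&n\text{ cubics}\\
4&\PP(1^{2n},2^n)&n\text{ quartics}\\
6&\PP(1^n,2^n,3^n)&n\text{ sextics}
\end{array}
$$

\begin{thm}\label{thm:main}
Let $v$ be a primitive Mukai vector with $\langle v^2\rangle=2n\geq6$, and let
$M$ be an irreducible component of $M_\sigma(v)$ for a general $\sigma$.
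Then $M$ is birational to a normal projective variety which has a finite
\'etale cover birational to $A\times Q$. Here $A$ is an abelian surface, and
$Q$ is an irreducible complete intersection of type $(m,n)$ which is smooth in
codimension $2$ and has $K_Q=0$. It is defined by the norm equation
\eqref{eq:Q} below.
\end{thm}

\begin{rem}\label{rem:split}
Suppose that $X$ is the quotient of a product of elliptic curves by a cyclic
group of order $m$. Then \eqref{eq:Q} reads as follows.
There are cyclic isogenies of elliptic curves $B_j\to B$, of degrees
\begin{equation}\label{eq:signature}
(2,2,2,2),\quad(3,3,3),\quad(4,4,2),\quad(6,3,2)
\qquad\text{for } m=2,3,4,6,
\end{equation}
and line bundles $L_j$ of degree $n$ on $B_j$ with a common norm on $B$.
The variables are sections $a_j\in H^0(B_j,L_j)$. For $m\geq3$, the equation is
$$
\Nm(a_1)+\Nm(a_2)+\Nm(a_3)=0 .
$$
For $m=2$ one adds $\Nm(a_1)+\kappa\Nm(a_2)+\Nm(a_4)=0$, with a constant
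$\kappa\neq0,1$.
\end{rem}

By \cite[Thm. 1.2]{Nu}, $M$ has terminal singularities if
$\langle v^2\rangle\geq3m$. So the next statement applies in this range, and
also whenever $M$ is smooth.

\begin{cor}\label{cor:CY}
In Theorem \ref{thm:main}, assume that $M$ has terminal singularities.
Then $Q$ has canonical singularities, and $M$ has a finite \'etale cover
$A'\times Z'$, where $A'$ is an abelian surface and $Z'$ is birational to $Q$.
Moreover $K_{Z'}=0$, $H^i(\cO_{Z'})=0$ for $0<i<2n-1$, and the smooth locus of
$Z'$ has no non-trivial finite \'etale cover.
\end{cor}

The general complete intersection of type $(m,n)$ is a Calabi--Yau manifold.
Hence for fixed $m$ and $n$, all the varieties $Z'$ are joined to a single
family of smooth complete intersections by a birational map followed by a
smoothing. As far as we know, this is new even for $v=(1,0,-n)$, where $Z'$ is
the Calabi--Yau manifold which Oguiso and Schr\"oer \cite{OS} constructed from
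$\Hilb_X^n$. The last sentence of the corollary also answers the question on
the Beauville--Bogomolov type posed in the introduction of \cite{Pi}.
We do not treat $\langle v^2\rangle=2,4$ or non-primitive $v$, and we do not
determine the Betti numbers of $M$.

By the birational invariance quoted above, Theorem \ref{thm:main} follows from
a biregular statement for one stability condition.

\begin{thm}\label{thm:biregular}
For $v$ as in Theorem \ref{thm:main}, there is a general $\sigma$ such that
$M_\sigma(v)$ is normal and each of its components has a finite \'etale cover
$A\times Z$, where $Z$ admits a crepant birational morphism $f:Z\to Q$.
Here $A$ and $Q$ are as in Theorem \ref{thm:main}.
\end{thm}

Instead of lowering the rank, we transform the objects into sheaves on spectral
curves which are \emph{sections} of an elliptic ruled surface with orbifold
structure. Up to a line bundle on the base, such a sheaf is determined by its
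section and by the orders of vanishing along the orbifold locus. These data
factor the equation of the section as a norm.

Spectral covers for bundles on elliptic surfaces come from \cite{Fr} and
\cite{FMW}. The inverse image of a linear system under a norm map is the
construction of the special subvarieties of Prym varieties \cite{Be}.
In dimension 3, singular intersections of four quadrics fibered in abelian
surfaces were studied in \cite{GP}. The dimension counts below follow the
methods of \cite{Kim}, \cite{KY}, \cite{Y2} and \cite{Nu}.

\subsection{Preliminaries}

We write $X=(E\times F)/G$, where $E$ and $F$ are elliptic curves, and the
finite subgroup $G\subset E$ acts faithfully on $F$ with quotient $\PP^1$.
The character $\epsilon$ of $G$ on $H^0(F,K_F)$ has order $m$.
Its kernel $G_0$ has order $\lambda\in\{1,2,3\}$, and $K_X\in\Pic^0(X)$.
The abelian surface
$$
A:=E\times\Pic^0(X)
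$$
acts on ${\bf D}(X)$ by translations and tensor products. It acts trivially on
Mukai vectors and fixes the standard stability conditions
$\sigma_{\beta,\omega}$. So it fixes $\Stab^\dagger(X)$ pointwise and acts on
$M_\sigma(v)$. Since the Mukai lattice is unimodular, $M_\sigma(v)$ has a
universal family.

We call $\cE$ \emph{simple} if $\Hom(\cE,\cE)=\C$ and $\Ext^{<0}(\cE,\cE)=0$.

\begin{lem}\label{lem:invariant}
In the moduli space of simple objects of class $w$, the locus where
$\cE\cong\cE(K_X)$ has dimension at most $\langle w^2\rangle/m+2$.
\end{lem}

\begin{proof}
Let $\varpi:\widetilde X\to X$ be the canonical cover. By
\cite[Prop. 2.5]{BM}, $\cE=\varpi_*\cE_1$ for some
$\cE_1\in{\bf D}(\widetilde X)$. By adjunction $\cE_1$ is simple, so it moves
in a family of dimension at most $\langle v(\cE_1)^2\rangle+2$.
The sum of the Galois conjugates of $v(\cE_1)$ is $\varpi^*w$.
Hence its orthogonal projection to the invariant classes is $\varpi^*w/m$, of
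square $\langle w^2\rangle/m$.
The algebraic Mukai lattice of $\widetilde X$ and its invariant part both have
exactly two positive directions. So the orthogonal complement of the latter is
negative definite, and
$\langle v(\cE_1)^2\rangle\leq\langle w^2\rangle/m$.
\end{proof}

\begin{prop}\label{prop:normal}
Let $v$ be primitive with $\langle v^2\rangle=2n\geq6$, and let $\sigma$ be
general. Then $M_\sigma(v)$ is normal and Gorenstein of pure dimension $2n+1$,
and its canonical bundle is numerically trivial.
\end{prop}

\begin{proof}
For a stable $\cE$, the number $e=\dim\Ext^2(\cE,\cE)$ is $1$ if
$\cE\cong\cE(K_X)$, and $0$ otherwise. Near $\cE$, the moduli space is cut out
by $e$ equations in a smooth germ of dimension $2n+1+e$.
By Lemma \ref{lem:invariant}, the locus $e=1$ has dimension at most
$n+2\leq2n-1$. Thus $M_\sigma(v)$ is a local complete intersection of dimension
$2n+1$ which is smooth in codimension 1.

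Let $\mathbb E$ be a universal family. The canonical bundle is the determinant
of the direct image of $\mathbb E^\vee\otimes\mathbb E$, because this holds
where $e=0$. Now $\ch(\mathbb E^\vee)\ch(\mathbb E)$ has no component of odd
codimension, and the Todd class of $X$ is $1$ in rational cohomology.
By the Grothendieck--Riemann--Roch theorem, the determinant has degree $0$ on
every curve.
\end{proof}

A \emph{twisted action} of a finite group $\Gamma$ on a variety $Y$ consists of
an action on $Y$, line bundles $P_\gamma$, and associative isomorphisms which
make $\cF\mapsto\gamma^*\cF\otimes P_\gamma$ an action on $\Coh(Y)$.
We denote by $\cA$ the abelian category of equivariant objects.
Words such as pure or locally free refer to the underlying sheaf on $Y$.
The following proposition is proved in the Appendix.

\begin{prop}\label{prop:FM}
Let $v$ be primitive with $\langle v^2\rangle>0$. After tensoring $v$ with a
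line bundle, there are an abelian surface $Y$ with a genus one fibration
$p:Y\to B$ over an elliptic curve, a twisted action on $Y$ of $\Gamma=G$ or
$\Gamma=G/G_0$, and a Fourier-Mukai equivalence
$\Phi:{\bf D}(X)\to{\bf D}(\cA)$ with the following properties.
\begin{enumerate}
\item[(1)]
$\Gamma$ preserves each fiber of $p$ and acts faithfully on it, with linear
part $\epsilon^{\pm1}$.
\item[(2)]
Tensoring with $K_X$ corresponds to the functor $\cF\mapsto\cF(K)$ which
multiplies the linearization by $\epsilon^{\pm1}$. Also
$\chi(\cE,\cE')=\chi_Y(\Phi\cE,\Phi\cE')/|\Gamma|$.
\item[(3)]
The action of $A$ preserves $\cA$. There are an elliptic curve $F'$ and a
finite \'etale map $h:Y\to B\times F'$ over $B$ such that, on $h_*\cF$, the
group $E\cong\Pic^0(B)$ acts by tensor products, and $\Pic^0(X)$ acts by
translations through an isogeny $\Pic^0(X)\to B$.
\item[(4)]
There is a general $\sigma$ such that, up to a fixed shift, $\Phi$ sends every
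object of $M_\sigma(v)$ to a purely $1$-dimensional $\cF\in\cA$ with
$(c_1(\cF),p^{-1}(b))=|\Gamma|$.
\end{enumerate}
\end{prop}

In particular $\Ext^2(\cF_2,\cF_1)=\Hom(\cF_1,\cF_2(K))^\vee$ in $\cA$.
We transport Mukai vectors to $\cA$ by $\Phi$.
Consider a stack $\mathcal S$ of pairs $(\cF_1,\cF_2)$ with fixed Mukai vectors
$v_1,v_2$ and with $\dim\Hom(\cF_1,\cF_2(K))=e$.
The extensions $0\to\cF_1\to\cF\to\cF_2\to0$ of a given pair form the stack
$[\Ext^1(\cF_2,\cF_1)/\Hom(\cF_2,\cF_1)]$. So the objects $\cF$ obtained in
this way form a stack of dimension at most
\begin{equation}\label{eq:ext}
\dim\mathcal S+\langle v_1,v_2\rangle+e
\end{equation}
(cf. \cite[Lem. 5.2]{KY}).

\section{Proof of Theorem \ref{thm:biregular}}

We fix the data of Proposition \ref{prop:FM} and assume $n\geq3$.
Let $\rho:Y\to R:=Y/\Gamma$ be the quotient map.
By (1), $\epsilon$ is injective on the stabilizer of every point.
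The fixed loci of the non-trivial elements are unions of parallel elliptic
curves, \'etale over $B$, along which these elements act as reflections.
Hence $\pi:R\to B$ is a $\PP^1$-bundle. The branch curve is a disjoint union
$\Delta=\coprod_j\Delta_j$ of elliptic curves with $(\Delta_j^2)=0$.

Let $\phi$ be the class of a fiber of $\pi$, and let $m_j$ be the ramification
index along $\Delta_j$. We set $\delta_j:=(\Delta_j,\phi)$ and
$\nu:=\sum_j\delta_j$. By the Hurwitz formula, the indices on a fiber are those
listed in \eqref{eq:signature}. We number them so that $m_1=m$. Then
\begin{equation}\label{eq:hurwitz}
\sum_j\delta_j\frac{m}{m_j}=(\nu-2)m .
\end{equation}
Since $Y$ is abelian, $R$ has no curve of negative square.
A divisor $C$ on $R$ with $(C,\phi)=1$ and $(C^2)=2k$ is numerically equivalent
to $\Delta/\nu+k\phi$. Therefore
\begin{equation}\label{eq:degree}
(C,\Delta_j)=k\delta_j .
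\end{equation}

We next define a cover of $\Delta$. All points of
$Y_j:=\rho^{-1}(\Delta_j)_{\rm red}$ have the same stabilizer
$\langle\gamma\rangle$, of order $m_j$.
The twisted action trivializes $P_\gamma^{\otimes m_j}$ on $Y_j$, and the
$m_j$-th roots of this trivialization form an \'etale cover
$\widetilde Y_j\to Y_j$. A point of $\widetilde Y_j$ over $y$ is a possible
eigenvalue of $\gamma$ at $y$. Equivalently, it is a pair $(y,\cG)$, where
$\cG$ is an irreducible object of $\cA$ supported on the orbit $\Gamma y$.
Thus $\tD_j:=\widetilde Y_j/\Gamma$ parametrizes the irreducible objects over
$\Delta_j$, and $\tD_j\to\Delta_j$ is \'etale of degree $m_j$.

The functor $\cG\mapsto\cG(K)$ permutes each fiber of this cover transitively.
On the other hand, $\cG$ and $\cG(K)$ lie in one orbit of the connected group
$\Pic^0(X)$, which preserves the lengths of $0$-dimensional objects and hence
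acts on $\tD:=\coprod_j\tD_j$. So $\tD_j$ is connected, and it is an elliptic
curve.

\begin{lem}\label{lem:norm}
Let $\cF$ be a flat family of purely $1$-dimensional objects of $\cA$ over a
projective variety $S$. Then there are line bundles with sections $(\cN,s)$ on
$S\times R$ and $(\cL,a)$ on $S\times\tD$ such that
\begin{equation}\label{eq:norm}
\Nm(\cL,a)\cong(\cN,s)_{|S\times\Delta}.
\end{equation}
For each member of the family, $\rho^*\dv(s)$ is its Fitting divisor.
If $\dv(s)$ contains no $\Delta_j$, then the order of $a$ at $\cG$ is the length
at $y$ of the corresponding eigensheaf of $\cF_{|Y_j}$.
\end{lem}

\begin{proof}
Inducing a vector bundle which surjects onto the underlying sheaf, we get an
equivariant resolution $0\to V_1\overset{\psi}{\to}V_0\to\cF\to0$.
By purity, $V_1$ is locally free of the same rank as $V_0$.
For $y\in Y_j$ and a locally free $V\in\cA$, the eigenspace decomposition is
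\begin{equation}\label{eq:eigen}
V\otimes\C_y=\bigoplus_{\cG}\Hom(V,\cG)^\vee\otimes\cG_y .
\end{equation}
As $\tD_j$ is connected, each summand has dimension $\rk V/m_j$.

In $\det V_0\otimes(\det V_1)^{-1}$ the twists $P_\gamma$ cancel, so this is an
ordinary $\Gamma$-linearized line bundle. The stabilizers act trivially on its
fibers, because $V_0$ and $V_1$ have the same eigenvalues with the same
multiplicities. Hence this line bundle and its section $\det\psi$ descend to a
pair $(\cN,s)$.

Let $(\cL,a)$ be the determinant of the homomorphism of vector bundles on
$S\times\tD$ whose fiber at $\cG$ is
$\Hom(V_1,\cG)^\vee\to\Hom(V_0,\cG)^\vee$.
Taking determinants in \eqref{eq:eigen}, where the factors $\cG_y$ cancel, we
get \eqref{eq:norm}. The remaining claims follow by taking cokernels.
\end{proof}

For a purely $1$-dimensional $\cF\in\cA$, we set $\Div(\cF):=\dv(s)$.
It is additive in exact sequences, and Proposition \ref{prop:FM} (2) gives
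\begin{equation}\label{eq:pairing}
\langle v(\cF),v(\cF')\rangle=(\Div\cF,\Div\cF').
\end{equation}
For $\cF\in M_\sigma(v)$, the divisor $C=\Div\cF$ has $(C,\phi)=1$ and
$(C^2)=2n$. So it is the sum of a section and some fibers.

Now let $N$ be a line bundle on $R$ with $(N,\phi)=1$ and $(N^2)=2n$.
Let $L=(L_j)_j$ be a line bundle on $\tD$, with a fixed isomorphism
$\Nm L\cong N_{|\Delta}$. The restriction $H^0(R,N)\to H^0(\Delta,N)$ is
injective, since $\nu\geq2$. We give $H^0(\tD_j,L_j)$ the weight $m/m_j$, and
define
\begin{equation}\label{eq:Q}
\hQ:=\{a\in H^0(\tD,L)\mid\Nm(a)\in H^0(R,N)\},\qquad
Q:=(\hQ\setminus\{0\})/\C^* .
\end{equation}
If $\lambda=1$, the construction in the Appendix gives $R=B\times\PP^1$, and
the $\Delta_j$ are constant sections. This yields Remark \ref{rem:split}.

\begin{prop}\label{prop:Q}
\begin{enumerate}
\item[(1)]
$Q$ is a complete intersection of type $(m,n)$ in the smooth locus of the
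ambient space. We have $K_Q=0$ and $H^i(\cO_Q)=0$ for $0<i<2n-1$.
\item[(2)]
$Q$ is irreducible and smooth in codimension $2$.
\item[(3)]
The smooth locus of $Q$ has no non-trivial finite \'etale cover.
\end{enumerate}
\end{prop}

\begin{proof}
(1)
The bundle $V:=\pi_*N$ has rank 2 and degree $2n$. A line subbundle of degree
$d$ defines a section of $R$ of square $2n-2d$. So $d\leq n$, that is, $V$ is
semi-stable. Hence $\dim H^0(R,N)=2n$.
By \eqref{eq:degree}, both sides of
$$
\Nm:H^0(\tD,L)\to H^0(\Delta,N)
$$
have dimension $\nu n$. This map is weighted homogeneous of degree $m$ and
vanishes only at the origin. So it is finite and flat.
Therefore $\hQ$ is a complete intersection of $(\nu-2)n$ equations of degree
$m$, and it is finite and flat over $H^0(R,N)$.

Suppose that $a\in\hQ$ is fixed by a root of unity of prime order $l$.
Then $\Nm(a)$ vanishes on every $\Delta_j$ with $l\nmid m/m_j$.
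By \eqref{eq:signature}, these curves meet a fiber in at least two points.
So $\Nm(a)=0$ and $a=0$. Thus $\C^*$ acts freely on $\hQ\setminus\{0\}$.
Now $K_Q=0$ follows from adjunction and \eqref{eq:hurwitz}, and the vanishing
holds because $\hQ$ is Cohen--Macaulay.

(2)
Let $a\in\hQ\setminus\{0\}$, let $s\in H^0(R,N)$ be its norm, and put
$C:=\dv(s)$. When $C$ contains no $\Delta_j$, we set
$$
W(C):=C_{|\Delta}-(C_{|\Delta})_{\rm red}.
$$
The differential of $\Nm$ at $a$ is $b\mapsto s\Tr(b/a)$.
For each point $z$ of $C\cap\Delta_j$, we choose a zero $\tilde z$ of $a$ over
$z$. The trace map
$$
H^0\Bigl(\tD_j,\cO\bigl(\textstyle\sum\tilde z\bigr)\Bigr)\to
H^0\Bigl(\Delta_j,\cO\bigl(\textstyle\sum z\bigr)\Bigr)
$$
is injective, since it cancels no pole and does not kill the constants.
Both curves have genus one, so it is bijective.
Hence the image of the differential contains $H^0(\Delta,N(-W(C)))$.
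It follows that $\hQ$ is smooth at $a$ if $H^0(R,N)\to H^0(N_{|W(C)})$ is
surjective.

We claim that $H^0(R,N)\to H^0(N_{|W})$ is surjective for every subscheme
$W\subset W(C)$ of length $l\leq3$, unless $W$ consists of three distinct points
of a fiber. Apart from that case, $V\to\pi_*(N_{|W})$ is surjective, because
$\Delta$ is \'etale over $B$. Its kernel $V'$ has degree $2n-l$.
If $H^1(V')\neq0$, there is a non-zero map $V'\to\cO_B$, whose kernel is a line
bundle of degree at least $2n-l$. By the semi-stability of $V$, we get $n=l=3$,
and this kernel is a subbundle of $V$ of degree 3.
It defines a section $C_0\supset W$ with $(C_0^2)=0$.
By \eqref{eq:degree}, $(C_0,\Delta)=0$, so $C_0$ is a component of $\Delta$.
But then $(C,C_0)=3$, and the part of $W(C)$ on $C_0$ has length at most 2.
This contradiction proves the claim.

So $\hQ$ is smooth at $a$ if $\deg W(C)\leq2$. It remains to show that the
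other sections $s$ form a subset of codimension at least 3 in $H^0(R,N)$.
\begin{enumerate}
\item[(a)]
If $C$ contains some $\Delta_j$, it is the sum of $\Delta_j$ and $n$ fibers.
Such $s$ have codimension $n\geq3$.
\item[(b)]
Since $\dim H^0(V(-2b))=2n-4$ for all $b\in B$, the sections for which $C$
contains a double fiber have codimension at least 3.
\item[(c)]
We stratify the remaining $s$ with $\deg W(C)\geq3$ by the multiplicities of
$C_{|\Delta}$. At a general point of a stratum, the tangent space consists of
sections vanishing on $W(C)$. Take $W\subset W(C)$ of length 3.
If $W$ consisted of three points of a fiber, then $C$ would contain this fiber.
The residual divisor would again pass through $W$, and we would be in case (b).
So the claim applies, and the stratum has codimension at least 3.
\end{enumerate}
Thus $\hQ$ is smooth in codimension 2. Being a complete intersection, it is
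normal. Being a cone, it is connected, and hence irreducible.

(3)
A finite \'etale cover of the smooth locus of $Q$ pulls back to the smooth
locus of $\hQ\setminus\{0\}$. Local complete intersections of dimension at least
3 are pure \cite[Exp. X, Thm. 3.4]{SGA2}, so by (2) this cover extends to an
\'etale cover of $\hQ$. It is trivial because $\hQ$ is contractible.
Since $\C^*$ is connected, the original cover is trivial.
\end{proof}

\begin{rem}
The locus of the ambient space where $\C^*$ does not act freely has dimension
at most $n-1$, and the forms of degree $m$ have no base point.
By Bertini's theorem, a general complete intersection of type $(m,n)$ is smooth.
So $Q$ is a degeneration of Calabi--Yau manifolds.
\end{rem}

\begin{lem}\label{lem:unique}
Let $\cF,\cF'\in\cA$ be purely $1$-dimensional. Assume that
$\Div\cF=\Div\cF'=C$ is a section of $\pi$ not contained in $\Delta$, and that
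$\cF$ and $\cF'$ define the same divisor $\dv(a)$ on $\tD$.
Then $\cF'\cong\cF\otimes p^*P$ for a line bundle $P$ on $B$.
\end{lem}

\begin{proof}
We first work over the formal neighborhood of a point $b\in B$, with parameter
$t$. The supports meet $p^{-1}(b)$ in a single orbit $\Gamma y$.
Let $e$ be the order of the stabilizer of $y$. On the formal neighborhood of $y$
the twisted action of this cyclic group can be untwisted.
So $\cF$ becomes a $\Z/e$-graded module over $\C[[t,z]]$, where $\deg t=0$ and
$\deg z=1$. The curve $C$ has an equation $z^e=c(t)$.
By purity, $\cF$ is free of rank $e$ over $\C[[t]]$.
If $e>1$, then $c\neq0$, so all graded pieces have the same rank.
In any case, each piece has rank one.

Hence the multiplication by $z$ is given by power series
$a_0,\dots,a_{e-1}$ with product $c$. By Lemma \ref{lem:norm}, for $e>1$ their
orders are the multiplicities of $\dv(a)$ at the $e$ points over $\rho(y)$.
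Changing the bases, we can make $a_0,\dots,a_{e-2}$ powers of $t$, and then
$a_{e-1}$ is determined by $c$. Thus $\cF$ and $\cF'$ are isomorphic near $b$,
and their equivariant endomorphisms form the ring $\C[[t]]$.
Therefore $P:=(p_*\mathcal Hom(\cF,\cF'))^\Gamma$ is a line bundle, and
$\cF\otimes p^*P\to\cF'$ is an isomorphism.
\end{proof}

We call a purely $1$-dimensional $T\in\cA$ \emph{vertical} if $\Div T$ is a sum
of fibers. We denote the number of these fibers, with multiplicity, by $k(T)$.

\begin{lem}\label{lem:vertical}
The stack of vertical objects $T$ with $k(T)=k$ has dimension at most $k/2$.
\end{lem}

\begin{proof}
By \eqref{eq:pairing}, the Mukai pairing vanishes on vertical objects.
We use the stability defined by the slope $\chi(Y,T)/k(T)$, which is preserved
by $T\mapsto T(K)$. For the steps of a Harder--Narasimhan filtration we have
$e=0$ in \eqref{eq:ext}. So we may assume that $T$ is semi-stable.

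Let $U$ be stable, and let $\mathcal J(U)$ be the stack of semi-stable objects
whose stable factors belong to the orbit $\{U(iK)\}_i$.
We claim that for each $U_1$ in this orbit, the locus $\dim\Hom(U_1,T)=d$ in
$\mathcal J(U)$ has dimension at most $-d^2/2$.
We argue by induction on the length of $T$, the case $T=0$ being clear.
If $d>0$, there is an exact sequence
$0\to U_1^{\oplus d}\to T\to T'\to0$. We set $d':=\dim\Hom(U_1(-K),T')$.
Then \eqref{eq:ext} bounds the dimension by
$$
-d^2-\frac{d'^2}{2}+dd'\leq-\frac{d^2}{2}.
$$
Every $T\neq0$ has $d>0$ for some $U_1$. This settles the case $d=0$, and shows
that the non-zero objects of $\mathcal J(U)$ form a stack of dimension at most
$-1$.

If stable objects $U,U'$ of the same slope lie in different orbits, then
$\Hom(U,U')$ and $\Ext^2(U,U')$ vanish, and hence so does $\Ext^1(U,U')$.
So a semi-stable $T$ is a direct sum of non-zero $T_i\in\mathcal J(U_i)$ with
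distinct orbits. Each $U_i$ depends on at most
$$
\dim\Ext^1(U_i,U_i)=1+\dim\Hom(U_i,U_i(K))
$$
parameters. Hence the dimension of the stack is bounded by the largest possible
number of $i$ with $U_i\cong U_i(K)$.

If $k(U)=1$, then $U$ is a line bundle on a fiber of $p$. At a point with
non-trivial stabilizer, $U$ and $U(K)$ have different eigenvalues, so
$U\not\cong U(K)$. Thus the above number is at most $k/2$.
\end{proof}

\begin{prop}\label{prop:dense}
The open subset $M^\circ\subset M_\sigma(v)$ where $\Div\cF$ is a section of
$\pi$ is dense.
\end{prop}

\begin{proof}
Assume that $\Div\cF$ is the sum of a section $C'$ and $k\geq1$ fibers.
Then $(C'^2)=2(n-k)\geq0$. Let $T\subset\cF$ be the largest subsheaf supported
on fibers. It is a vertical subobject with $k(T)=k$.
The quotient $\cF':=\cF/T$ is pure with $\Div\cF'=C'$, and
$\Hom(T,\cF'(K))=0$.

Since $C'$ is irreducible and reduced, a non-zero map from $\cF'$ to $\cF'$ or
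to $\cF'(K)$ is injective, and therefore an isomorphism. So $\cF'$ is simple,
and $\Ext^2(\cF',\cF')=0$ unless $\cF'\cong\cF'(K)$.
By Lemma \ref{lem:invariant}, the stack of such $\cF'$ has dimension at most
$2(n-k)$ if $k<n$, and at most $1$ if $k=n$.

We have $\langle v(T),v(\cF')\rangle=k$. By \eqref{eq:ext} and
Lemma \ref{lem:vertical}, the stack of such $\cF$ has dimension at most
$$
\frac k2+2(n-k)+k=2n-\frac k2\quad(k<n),\qquad\qquad
\frac n2+1+n\quad(k=n).
$$
Both numbers are less than $2n$, since $n\geq3$. On the other hand, the moduli
stack of $\sigma$-stable objects has pure dimension $2n$ by
Proposition \ref{prop:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biregular}]
We take $\sigma$ as in Proposition \ref{prop:FM} (4). Let $M$ be a component of
$M_\sigma(v)$, which is normal by Proposition \ref{prop:normal}.
The transform of a universal family is a flat family of objects of $\cA$ over
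$M$.

\emph{Step 1. The abelian factor.}
We consider the morphism
$$
\alpha:M\to\Pic(R)\times\Pic(B),\qquad
\cF\mapsto\bigl(\cO_R(\Div\cF),\ \det{\bf R}p_*\cF\bigr).
$$
By the rigidity lemma, $\alpha(g\cdot\cF)=\alpha(\cF)+\eta(g)$ for a
homomorphism $\eta:A\to\Pic^0(R)\times\Pic^0(B)$ of abelian surfaces.
We use Proposition \ref{prop:FM} (3). The group $E$ fixes the support of $\cF$,
and it moves the second coordinate because ${\bf R}p_*\cF$ has rank $|\Gamma|$.
The group $\Pic^0(X)$ moves the first coordinate, because it translates the
ample Fitting divisor of $h_*\cF$. Hence $\eta$ is an isogeny.

Let $S$ be a connected component of a fiber of $\alpha$. Then
$A\times S\to M$ is finite and \'etale, being a component of a base change of
$\eta$. So $S$ is normal and Gorenstein of dimension $2n-1$, and $K_S$ is
numerically trivial. Since $M^\circ$ is dense and $A$-invariant, it meets $S$.

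\emph{Step 2. The morphism $f$.}
We apply Lemma \ref{lem:norm} to the family over $S$. By the seesaw theorem,
$\cN=\theta\boxtimes N$ with $\theta\in\Pic(S)$ and $N\in\Pic(R)$.
The norm map $\Pic(\tD_j)\to\Pic(\Delta_j)$ has finite fibers. So we also have
$\cL_{|S\times\tD_j}=\theta_j\boxtimes L_j$.
We fix an isomorphism $\Nm L\cong N_{|\Delta}$ and define $Q$ by \eqref{eq:Q}.
Then \eqref{eq:norm} gives isomorphisms $\theta_j^{\otimes m_j}\cong\theta$.

In particular, the $m_j$-th power of $\theta_j\otimes\theta_1^{-m/m_j}$ is
trivialized. Extracting roots, we get a connected finite \'etale cover
$Z\to S$ with isomorphisms $\theta_j\cong\theta_1^{m/m_j}$ compatible with the
preceding ones. On $Z$, the section $a$ is an element of
$$
\bigoplus_jH^0(Z,\theta_1^{m/m_j})\otimes H^0(\tD_j,L_j).
$$
At every point of $Z$, its norm is the restriction of the non-zero section
$s\in H^0(R,N)$. Hence $a$ defines a morphism $f:Z\to Q$.

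For $\cF\in M^\circ$, the section $\Div\cF$ has square $2n$, so it is not
contained in $\Delta$. Its image in $Q$ determines $\Div\cF$ and $\dv(a)$.
By Lemma \ref{lem:unique}, it determines $\cF$ up to tensoring with some
$p^*P$. This operation multiplies $\det{\bf R}p_*\cF$ by $P^{\otimes|\Gamma|}$,
so only finitely many $P$ keep $\cF$ in $S$. Thus $f$ is generically finite.
Since $Q$ is irreducible and $\dim Q=\dim Z$, $f$ is surjective.

\emph{Step 3. Birationality.}
Let $\Omega$ be a generator of the canonical bundle of $Q$. We write
$\dv(f^*\Omega)=D'+D''$, where $D''$ collects the components contracted by $f$.
Then $D'$ is effective, and it records the ramification of $f$ along the other
divisors. Let $H$ be an ample divisor on $Q$. Since $K_Z$ is numerically
trivial,
$$
0=\bigl(K_Z\cdot(f^*H)^{2n-2}\bigr)=\bigl(D'\cdot(f^*H)^{2n-2}\bigr).
$$
So $D'=0$. Let $Z\to Q'\to Q$ be the Stein factorization. Then $Q'\to Q$ is
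unramified in codimension one, and hence \'etale over the smooth locus of $Q$.
By Proposition \ref{prop:Q} (3), $Q'=Q$, that is, $f$ is birational.
Finally $D''$ is exceptional and numerically trivial, so $D''=0$ by the
negativity lemma. Therefore $f$ is crepant.
\end{proof}

\begin{rem}
Up to sign, $\theta_1=f^*\cO_Q(1)$ is the determinant line bundle of an object
$\cG\in\tD_1$. Its Mukai vector is isotropic and orthogonal to $v$, and yet
$\theta_1$ is nef and big. For the symplectic moduli spaces attached to K3 and
abelian surfaces, the Fujiki relation rules this out.
\end{rem}

\section{Appendix}

\subsection{Fourier-Mukai transforms}

We prove Proposition \ref{prop:FM}. Let $q:E\times F\to X$ be the quotient map.
The classes $e_1:=[E]/m$ and $e_2:=[F]/\lambda$, formed from the general fibers
of the two elliptic fibrations, are a basis of $\Num(X)$ with $(e_1,e_2)=1$
\cite{Se}. We write $v=(r,xe_1+ye_2,c)$. Denoting the class of a point by
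$\varrho$, we have
\begin{equation}\label{eq:pullback}
q^*v=1\otimes(r+\lambda x\varrho_F)+m\varrho_E\otimes(y+\lambda c\varrho_F).
\end{equation}

A line bundle of class $ke_2$ changes $(y,c)$ to $(y+kr,c+kx)$.
This pair is non-zero modulo every prime not dividing
$xy-rc=\langle v^2\rangle/2$. For each of the finitely many other primes, it
vanishes for at most one residue of $k$, because $v$ is primitive.
By the Chinese remainder theorem, we may assume that $\gcd(y,c)=1$. We set
$$
\ell:=\gcd(y,\lambda c)\in\{1,\lambda\},\qquad
u:=(y+\lambda c\varrho_F)/\ell .
$$

Let $B:=\Pic^0(E)$, and let $F'$ be the moduli space of stable sheaves on $F$
of the primitive class $\pm u$. It is an elliptic curve, and the determinant
identifies it with a component of $\Pic(F)$. The universal families give an
equivalence
$$
\Psi=\Psi_E\boxtimes\Psi_F:{\bf D}(E\times F)\to{\bf D}(Y_0),
\qquad Y_0:=B\times F',
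$$
which sends the sheaves parametrized by $Y_0$ to skyscraper sheaves.
By \eqref{eq:pullback}, the class $\Psi(q^*v)$ has rank $0$, and its first Chern
class has degree $\pm m\ell$ on $\{b\}\times F'$.

The group $G$ permutes the sheaves parametrized by $Y_0$. So each
$\Psi\gamma^*\Psi^{-1}$ is the composite of an automorphism and a tensor product
with a line bundle \cite[Cor. 5.23]{Hu}. We thus get a twisted action of $G$ on
$Y_0$ and, by \cite{El}, equivalences
$$
{\bf D}(X)\cong{\bf D}(E\times F)^G\cong{\bf D}(Y_0)^G
\cong{\bf D}(\Coh(Y_0)^G).
$$
The composite $\Phi$ is given by an equivariant kernel, so it applies to
families.

The action on $B$ is trivial, and the action on $F'$ has linear part
$\epsilon^{\pm1}$. A translation of $F$ by $\tau$ acts on $F'$ as the
translation by $\pm(\lambda c/\ell)\tau$. There are two cases.
\begin{enumerate}
\item[(a)]
Assume that $\ell=\lambda$. Then $c$ is prime to $\lambda$, so $G$ acts
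faithfully on $F'$. We set $Y:=Y_0$ and $\Gamma:=G$.
\item[(b)]
Assume that $\ell=1<\lambda$. Then the cyclic group $G_0$ acts trivially on the
variety $Y_0$. It acts on $\Coh(Y_0)$ by tensoring with the line bundles
$P_\tau$. For $\tau\neq0$, $P_\tau$ is non-trivial on $\{b\}\times F'$, since
the translation by $\tau$ is not the identity of ${\bf D}(F)$.
These line bundles define a cyclic \'etale cover $h:Y\to Y_0$ with connected
fibers over $B$, and $\Coh(Y_0)^{G_0}=\Coh(Y)$.
The group $\Gamma:=G/G_0$ acts on this category, compatibly with $h_*$.
This is a twisted action on $Y$ which lifts the action on $Y_0$, and
$\Coh(Y)^\Gamma=\Coh(Y_0)^G$.
\end{enumerate}
In both cases $|\Gamma|=m\ell$, and (1) holds.
The line bundle $K_X$ is defined by the character $\epsilon^{\pm1}$.
The functor $q^*$ multiplies Euler forms by $|G|$, and $h_*$ multiplies them by
$\deg h$. This proves (2). Property (3) is the usual exchange of translations
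and tensor products by $\Psi_E$.

For (4), we set $\omega_0:=\varrho_B\otimes1+1\otimes\varrho_{F'}$.
The class $\Psi(q^*v)$ has rank $0$ and positive square.
By the description of the large volume limit \cite[Sect. 6]{MS}, for a large
integer $t$ the $\sigma_{0,t\omega_0}$-semi-stable objects of this class are
shifts of purely $1$-dimensional sheaves.
Since $\Psi_E$ and $\Psi_F$ act on rank and degree by elements of $SL_2(\Z)$,
we have
$$
\Psi^{-1}(e^{it\omega_0})
=z\,(1+\tau_1\varrho_E)\otimes(1+\tau_2\varrho_F)
=z\,e^{q^*(\beta+i\omega)},
$$
where $z\in\C^*$, the $\tau_i$ lie in the upper half plane, and $\beta,\omega$
are rational classes on $X$ with $\omega$ ample.

On an abelian surface, the distinguished component is the only component of
maximal dimension in the space of numerical stability conditions.
Its points are determined by their central charges up to even shifts
(\cite[Sect. 15]{Br}, \cite[Thm. 3.15]{HMS}).
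So $\Psi^{-1}\sigma_{0,t\omega_0}$ and $\sigma_{q^*\beta,q^*\omega}$ have the
same semi-stable objects. The latter induces $\sigma_{\beta,\omega}$ on $X$, and
$q^*$ preserves semi-stability \cite{MMS}.
We take $\sigma$ in a chamber for $v$ whose closure contains
$\sigma_{\beta,\omega}$. Then every object of $M_\sigma(v)$ is
$\sigma_{\beta,\omega}$-semi-stable, and (4) follows. \qed

\subsection{The case where $M$ is terminal}

We prove Corollary \ref{cor:CY}. We use the following theorem of Kawamata
\cite[Sect. 8]{Ka}. For a projective variety with canonical singularities and
numerically trivial canonical class, the canonical class is torsion, and the
Albanese map is a fiber bundle which is trivialized by an isogeny.

By Proposition \ref{prop:normal}, this applies to $M$, so $M$ has Kodaira
dimension $0$. Since $A\times Q$ dominates $M$ by a generically finite map, a
resolution of $Q$ carries a non-zero pluricanonical form.
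This form is a constant multiple of a power of $\Omega$.
Hence $Q$ has canonical, and in particular rational, singularities.

We pull the \'etale cover of Theorem \ref{thm:biregular} back to a common
resolution of the two moduli spaces. By \cite{Ta}, $M$ has the same fundamental
group as this resolution. So we get a finite \'etale cover of $M$ which is
birational to $A\times Q$. Since $H^1(\cO_Q)=0$, its Albanese map corresponds to
the projection to $A$. By Kawamata's theorem, a further \'etale cover is a
product $A'\times Z'$ with $Z'$ birational to $Q$.
The variety $Z'$ is terminal, so $H^i(\cO_{Z'})=H^i(\cO_Q)$ for all $i$.
In particular $K_{Z'}$ is effective. Being numerically trivial, it is zero.

Since $K_{Z'}$ and $K_Q$ are trivial, every prime divisor on $Q$ has discrepancy
$0$ over $Z'$. As $Z'$ is terminal, the map $Q\dashrightarrow Z'$ contracts no
divisor. So the smooth locus of $Z'$ contains an open subset isomorphic to the
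complement of a closed subset of codimension at least 2 in the smooth locus of
$Q$. The last claim now follows from Proposition \ref{prop:Q} (3). \qed

\begin{thebibliography}{SGA2}

\bibitem[Be]{Be}
A. Beauville, \emph{Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym},
Compositio Math. 45 (1982), 357--383.

\bibitem[Br]{Br}
T. Bridgeland, \emph{Stability conditions on K3 surfaces},
Duke Math. J. 141 (2008), 241--291.

\bibitem[BM]{BM}
T. Bridgeland and A. Maciocia, \emph{Fourier-Mukai transforms for quotient
varieties}, J. Geom. Phys. 122 (2017), 119--127.

\bibitem[El]{El}
A. Elagin, \emph{On equivariant triangulated categories}, arXiv:1403.7027.

\bibitem[Fr]{Fr}
R. Friedman, \emph{Vector bundles and $SO(3)$ invariants for elliptic surfaces
II: The case of even fiber degree}, arXiv:alg-geom/9307003.

\bibitem[FMW]{FMW}
R. Friedman, J. Morgan and E. Witten, \emph{Vector bundles over elliptic
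fibrations}, J. Algebraic Geom. 8 (1999), 279--401.

\bibitem[GP]{GP}
M. Gross and S. Popescu, \emph{Calabi--Yau threefolds and moduli of abelian
surfaces I}, Compositio Math. 127 (2001), 169--228.

\bibitem[SGA2]{SGA2}
A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Hu]{Hu}
D. Huybrechts, \emph{Fourier-Mukai transforms in algebraic geometry},
Oxford University Press, 2006.

\bibitem[HMS]{HMS}
D. Huybrechts, E. Macr\`\i\ and P. Stellari, \emph{Stability conditions for
generic K3 categories}, Compositio Math. 144 (2008), 134--162.

\bibitem[Ka]{Ka}
Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber
spaces}, J. Reine Angew. Math. 363 (1985), 1--46.

\bibitem[Kim]{Kim}
H. Kim, \emph{Moduli spaces of stable vector bundles on Enriques surfaces},
Nagoya Math. J. 150 (1998), 85--94.

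\bibitem[KY]{KY}
K. Kurihara and K. Yoshioka, \emph{Holomorphic vector bundles on non-algebraic
tori of dimension 2}, Manuscripta Math. 126 (2008), 143--166.

\bibitem[MMS]{MMS}
E. Macr\`\i, S. Mehrotra and P. Stellari, \emph{Inducing stability conditions},
J. Algebraic Geom. 18 (2009), 605--649.

\bibitem[MS]{MS}
E. Macr\`\i\ and B. Schmidt, \emph{Lectures on Bridgeland stability},
arXiv:1607.01262.

\bibitem[Nu]{Nu}
H. Nuer, \emph{Stable sheaves on bielliptic surfaces: from the classical to the
modern}, arXiv:2107.13370.

\bibitem[OS]{OS}
K. Oguiso and S. Schr\"oer, \emph{Enriques manifolds},
J. Reine Angew. Math. 661 (2011), 215--235.

\bibitem[Pi]{Pi}
A. Piskunov, \emph{Topology and geometry of moduli spaces of semistable sheaves
on bielliptic surfaces}, arXiv:2607.18918.

\bibitem[Se]{Se}
F. Serrano, \emph{Divisors of bielliptic surfaces and embeddings in $\PP^4$},
Math. Z. 203 (1990), 527--533.

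\bibitem[Ta]{Ta}
S. Takayama, \emph{Local simple connectedness of resolutions of log-terminal
singularities}, Internat. J. Math. 14 (2003), 825--836.

\bibitem[Y1]{Y1}
K. Yoshioka, \emph{A note on stable sheaves on Enriques surfaces},
arXiv:1410.1794, and \emph{A note on stable sheaves on Enriques surfaces II},
arXiv preprint, 2016.

\bibitem[Y2]{Y2}
K. Yoshioka, \emph{Moduli spaces of stable sheaves on Enriques surfaces},
arXiv:1602.06914.

\end{thebibliography}

\end{document}
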